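\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Higher Blanchfield forms, null claspers and link concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

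\begin{abstract}
We extend the Blanchfield pairing of a colored link to an infinite sequence of forms, given by Massey products at the zeros of the Alexander polynomial. We prove that a concordance provides a single Lagrangian which respects all of these forms. This yields new concordance invariants with values in fields of rational functions. As an application, we show that for links with at least two colors, the filtration by null claspers remains strictly decreasing in every degree after dividing by concordance. This happens even for two-component links of linking number one and for boundary links, where Milnor's invariants give no information.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

Given a $\mu$-colored link $L$ with exterior $X$, the Alexander module $A(L)$ is the first homology of the $\Z^\mu$-cover of $X$. We use complex coefficients, so that $A(L)$ is a module over $\Lambda=\C[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, whose order is the Alexander polynomial $\Delta_L$. The exterior of a concordance is a homology product with coefficients twisted by a character $\omega$, provided that $\omega$ is not a \emph{concordance root}, that is, a zero of an integral polynomial of augmentation $\pm1$. Following~\cite{NP}, Conway, Nagel and Toffoli showed that away from these roots, the multivariable signature and nullity are invariant under concordance and even under $0.5$-solvable cobordism~\cite{CNT}. At the roots, the classical invariant is the Witt class of the Blanchfield pairing~\cite{Hillman,Kim}; see~\cite{CCS} for recent work on this level of the theory.

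At the trivial character, much more is preserved. There the Massey products of $X$ give Milnor's invariants~\cite{Turaev,Porter}, an infinite sequence of concordance invariants. For string links, these account for all rational Vassiliev invariants of concordance~\cite{HM}. However, they vanish on boundary links and carry no information on two-component links of linking number one. Beyond the abelian level, such links have been studied through signatures and Witt classes of nonabelian covers; see for instance~\cite{Cha,CFP,Kim}.

We show that if $\mu\geq2$, then the zeros of the Alexander polynomial carry an infinite sequence of Massey type concordance invariants of their own. Let $K$ be the field of fractions of $\Lambda$. For a height one prime $P\subset\Lambda$ other than the $(t_i-1)$, set $\cH_P(L)=\Hom_\Lambda(A(L),K/\Lambda_P)$. To $k\geq3$ elements $\alpha_i\in\cH_{P_i}(L)$, we associate a subset
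\[ \langle\alpha_1,\dots,\alpha_k\rangle_L\subset\cE(P_1,\dots,P_k) \]
of a module that does not depend on $L$. We call it the \emph{$k$-th Blanchfield form}. If $\Delta_L\neq0$, then it consists of one element, which depends multilinearly on the $\alpha_i$. Our first main result involves \emph{Lagrangian correspondences}; see Definition~\ref{def:Lagrangian}. For links with nonzero Alexander polynomials, these are the metabolizers of the difference of the localized Blanchfield pairings.

\begin{theorem}\label{thm:Main}
If two $\mu$-colored links $L$ and $L'$ are topologically concordant, then there is a Lagrangian correspondence $\cL_P\subset\cH_P(L)\oplus\cH_P(L')$ such that
\[ \langle\alpha_1,\dots,\alpha_k\rangle_L=\langle\alpha'_1,\dots,\alpha'_k\rangle_{L'} \]
for all $k\geq3$ and all $(\alpha_i,\alpha_i')\in\cL_{P_i}$. If $L$ and $L'$ are $n$-solvable cobordant for an integer $n\geq1$, then the same holds for all $k\leq2^n+1$.
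\end{theorem}

The unknown Lagrangian can often be eliminated. Write $\overline f(t)=f(t^{-1})$, and call $f$ \emph{symmetric} if $(f)=(\overline f)$.

\begin{corollary}\label{cor:Anisotropic}
Suppose that $\Delta_L$ and $\Delta_{L'}$ are both products of distinct symmetric irreducible elements of $\Lambda$. If $L$ and $L'$ are concordant, then there are isomorphisms $\cH_P(L)\cong\cH_P(L')$ which preserve the Blanchfield pairing and all higher Blanchfield forms simultaneously.
\end{corollary}

The higher forms are adapted to the filtration that Garoufalidis and Rozansky introduced for knots in their study of the loop expansion of the Kontsevich integral~\cite{GR}. The basic \emph{null move of degree $n$} is the surgery along a tree clasper with $n$ nodes whose leaves lift to the $\Z^\mu$-cover; see Definition~\ref{def:Null}. We say that two links are \emph{null $n$-concordant} if they are related by a sequence of concordances and null moves of degree $n$.

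Let $f\in\Lambda$ be irreducible and not associate to any $t_i-1$. In Section~\ref{sec:Functions}, we define a smooth open subset $V_k(f)$ of
\[ \{(\omega_1,\dots,\omega_k)\in((\C^*)^\mu)^k \mid f(\omega_1)=\dots=f(\omega_k)=0,\ \omega_1\cdots\omega_k=1\}. \]
Unless $f$ is a binomial, this subset is nonempty for all $k\geq4$. Our second result extracts invariants which involve no choices.

\begin{theorem}\label{thm:Functions}
For $k\geq3$, every $\mu$-colored link $L$ with $f^2\nmid\Delta_L$ determines a rational function $I_k^f(L)$ on $V_k(f)$, which is zero if $f\nmid\Delta_L$. Two such links have the same function if they are null $(k-1)$-concordant, or if they are $n$-solvable cobordant with $k\leq2^n+1$. In particular, this holds if they are concordant.
\end{theorem}

For knots, surgery along a clasper that contains a loop preserves the concordance class~\cite{GL}, which leaves the trees as the possible source of concordance invariants in the null filtration. Our final result shows that for links, trees of every degree do produce such invariants.

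\begin{theorem}\label{thm:Filtration}
Let $\mu\geq2$ and $n\geq1$.
\begin{enumerate}
\item For every $\mu$-colored link $L\subset S^3$ with $\Delta_L\neq0$, there are infinitely many links in $S^3$ which are null $n$-concordant to $L$, and no two of which are null $(n+1)$-concordant.
\item There are $\mu$-component boundary links in $S^3$ which are null $n$-concordant to the unlink, but not null $(n+1)$-concordant to it.
\end{enumerate}
\end{theorem}

The first statement applies to the Hopf link. If the colors are the components and $n\geq2$, then our examples are $1$-solvable cobordant to each other, so the concordance invariants of~\cite{CNT} do not tell them apart; see Remark~\ref{rem:OneSolvable}.

\begin{remark}\label{rem:Why}
Here is the role of the number of variables. A class in $H^1(X;\C^\omega)$ at a root $\omega$ need not extend over a concordance exterior, and this is why we use the divisible coefficients $K/\Lambda_P$. A product of $k$ classes then lies in the $k$-th local cohomology of the torus $\{\omega_1\cdots\omega_k=1\}$, which has dimension $\mu(k-1)$. For $\mu\geq2$, the functions $f(\omega_1),\dots,f(\omega_k)$ can be local coordinates on this torus, and the product survives. For $\mu=1$ the local cohomology vanishes, so our results say nothing about knots. We also do not claim that the higher forms are complete invariants of null $n$-concordance.
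\end{remark}

\begin{remark}
Several ingredients are borrowed. The description of Massey products by unipotent representations is due to Dwyer~\cite{Dwyer}. The construction of the Lagrangian follows~\cite[Theorem 4.4]{COT} and~\cite[Theorem B]{Kim}. The relation between untwisted Massey products and surgery along trees appears in~\cite{GL2}. Among related invariants, Nosaka studied twisted triple cup products as isotopy invariants~\cite{Nosaka}, Park and Powell used triple linking numbers over the Alexander module of a knot as a ribbon obstruction~\cite{PP}, and Davis and Park lifted certain Milnor invariants of three-component links~\cite{DP}.
\end{remark}

\medbreak
Section~\ref{sec:Prelim} recalls the Blanchfield pairing and produces Lagrangian correspondences from solvable cobordisms. Section~\ref{sec:Higher} defines the higher forms and proves Theorem~\ref{thm:Main}. Section~\ref{sec:Functions} constructs the functions $I_k^f$. Section~\ref{sec:Null} computes the effect of null moves and proves Theorems~\ref{thm:Functions} and~\ref{thm:Filtration}.

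\section{Twisted cohomology, Blanchfield pairings and Lagrangians}\label{sec:Prelim}

Section~\ref{sub:Twisted} fixes our conventions. In Section~\ref{sub:Blanchfield}, we describe the Blanchfield pairing cohomologically, and in Section~\ref{sub:Lagrangian} we study it under solvable cobordisms.

\subsection{Twisted cohomology}\label{sub:Twisted}
We collect the coefficient systems and the form of duality that will be used.
\medbreak
Links are oriented and $\mu$-colored, and each color occurs. Since null moves can change the ambient manifold, we allow links in integral homology spheres, and locally flat concordances in homology cobordisms. Set $H=\Z^\mu$ and $\Lambda=\C[H]$. The coloring gives an epimorphism $\varphi\colon\pi_1(X)\to H$. The involution $\lambda\mapsto\overline\lambda$ of $\Lambda$ and $K$ inverts the elements of $H$ and is $\C$-linear.

For a connected space $Y$ with a map $\varphi\colon\pi_1(Y)\to H$, let $\widetilde Y$ be the induced cover. We write $H_*(Y;\Lambda)=H_*(\widetilde Y;\C)$ and $H_*(Y;K)=K\otimes_\Lambda H_*(Y;\Lambda)$. For a $\Lambda$-module $M$, the cohomology of $\Hom_\Lambda(C_*(\widetilde Y;\C),M)$ is denoted $H^*(Y;M)$. If $M$ is injective, then
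\begin{equation}\label{eq:UCT}
H^i(Y;M)=\Hom_\Lambda(H_i(Y;\Lambda),M),
\end{equation}
and similarly for pairs. This applies to all $K$-vector spaces.

From now on, a \emph{prime} is an ideal $P=(f)$, where $f$ is irreducible and not associate to any $t_i-1$. The localization $\Lambda_P$ is a discrete valuation ring, and $E_P=K/\Lambda_P$ is an injective $\Lambda$-module. Each boundary torus of $X$ contains a meridian, and the $t_i-1$ are units of $\Lambda_P$. Hence $H^*(\partial X;M)=0$ for every $\Lambda_P$-module $M$, and we identify $H^*(X,\partial X;M)$ with $H^*(X;M)$.

The pairing $\Lambda_{\overline P}\times E_P\to E_P$, $(\lambda,e)\mapsto\overline\lambda e$, is invariant under the diagonal action of $H$ on its source. Let $Y$ be a compact oriented $d$-manifold. By Poincar\'e duality and~\eqref{eq:UCT}, the cup product gives an isomorphism
\begin{equation}\label{eq:Duality}
H^i(Y,\partial Y;E_P)\cong\Hom_\Lambda\big(\overline{H^{d-i}(Y;\Lambda_{\overline P})},E_P\big),
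\end{equation}
where the bar twists the module structure by the involution.

\subsection{The Blanchfield pairing}\label{sub:Blanchfield}
We transport the classical pairing to the dual of the Alexander module.
\medbreak
Set $\cH_P(L)=H^1(X;E_P)=\Hom_\Lambda(A(L),E_P)$. Let $\beta\colon H^1(-;E_P)\to H^2(-;\Lambda_P)$ be the Bockstein homomorphism. Its image is the torsion submodule. We write $D_P(L)\subset\cH_P(L)$ for its kernel, which is the image of $H^1(X;K)$. Finitely generated torsion-free $\Lambda_P$-modules are free, so $D_P(L)$ consists of the homomorphisms that vanish on the torsion submodule $TA(L)$. The quotient
\[ \cH_P^{\red}(L)=\cH_P(L)/D_P(L)=\Hom_\Lambda(TA(L),E_P) \]
has finite length over $\Lambda_P$. If $\Delta_L\neq0$, then $D_P(L)=0$ and this length is the multiplicity of $P$ in $\Delta_L$. The \emph{Blanchfield pairing} is
\[ \Bl_L\colon\cH_P(L)\times\cH_{\overline P}(L)\to E_P,\qquad \Bl_L(\alpha,\gamma)=\langle\beta\gamma\cup\alpha,[X]\rangle. \]
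It satisfies $\Bl_L(\lambda\alpha,\nu\gamma)=\lambda\overline\nu\Bl_L(\alpha,\gamma)$.

\begin{lemma}\label{lem:Perfect}
Under~\eqref{eq:Duality}, $D_P(L)$ is the annihilator of the torsion submodule of $H^2(X;\Lambda_{\overline P})$. The pairing $\Bl_L$ induces a perfect pairing between $\cH_P^{\red}(L)$ and $\cH_{\overline P}^{\red}(L)$.
\end{lemma}
\begin{proof}
Poincar\'e duality identifies $\overline{H^2(X;\Lambda_{\overline P})}$ with $A(L)_P$, and turns the cup product with $\alpha$ into evaluation of $\alpha$. This gives the first claim. The Bockstein identifies $\overline{\cH^{\red}_{\overline P}(L)}$ with $TA(L)_P$, and the evaluation pairing between a module of finite length and its $E_P$-dual is perfect.
\end{proof}

\subsection{Lagrangian correspondences}\label{sub:Lagrangian}
We define a version of metabolizers that allows the Alexander polynomial to vanish, and show that solvable cobordisms provide them.
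\medbreak
Given two links, we use $\perp$ for annihilators with respect to $-\Bl_L\oplus\Bl_{L'}$, and we abbreviate $D_P(L)\oplus D_P(L')$ by $D_P$.

\begin{definition}\label{def:Lagrangian}
A \emph{Lagrangian correspondence} from $L$ to $L'$ is a family of $\Lambda_P$-submodules $\cL_P\subset\cH_P(L)\oplus\cH_P(L')$, one for each prime, such that
\begin{enumerate}
\item $\cL_P+D_P=\cL_{\overline P}^\perp$;
\item $\cL_P\cap D_P$ projects onto both $D_P(L)$ and $D_P(L')$.
\end{enumerate}
\end{definition}

In terms of the images $\cL^{\red}_P\subset\cH^{\red}_P(L)\oplus\cH^{\red}_P(L')$, the first condition reads $\cL_P^{\red}=(\cL_{\overline P}^{\red})^\perp$.

\begin{lemma}\label{lem:Composition}
Let $\cL$ and $\cL'$ be Lagrangian correspondences from $L$ to $L'$ and from $L'$ to $L''$. Their composite as relations is a Lagrangian correspondence from $L$ to~$L''$.
\end{lemma}
\begin{proof}
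Condition (2) is inherited by the composite. It also lets us adjust middle coordinates by elements of $D_P(L')$, so reduction commutes with composition. We may therefore work with the reduced modules, where the pairings are perfect. In the sum of the four modules belonging to $L,L',L',L''$, set $S_P=\cL_P^{\red}\oplus\cL_P'^{\,\red}$. Let $C_P$ consist of the elements whose middle coordinates agree, and let $B_P\subset C_P$ consist of those whose outer coordinates vanish. Then $S_{\overline P}^\perp=S_P$, $C_{\overline P}^\perp=B_P$ and $B_{\overline P}^\perp=C_P$. The composite is the image of $S_P\cap C_P$ in $C_P/B_P$, and condition (1) follows from
\[ (S_{\overline P}\cap C_{\overline P}+B_{\overline P})^\perp=(S_P+B_P)\cap C_P=S_P\cap C_P+B_P.\qedhere \]
\end{proof}

We recall what we need from Cha's definition~\cite[Definition 2.8]{Cha}. An \emph{$n$-solvable cobordism} between $L$ and $L'$ is a compact connected oriented $4$-manifold $W$ with $\partial W=-X\cup X'$, where the gluing preserves colors, meridians and longitudes. Both inclusions induce isomorphisms on $H_1(-;\Z)$. Writing $\pi=\pi_1(W)$, the group $H_2(W,X;\Z)$ has rank $2r$, and there are classes $l_1,\dots,l_r,d_1,\dots,d_r\in H_2(W;\Z[\pi/\pi^{(n)}])$ with equivariant intersection numbers $l_i\cdot l_j=0$ and $l_i\cdot d_j=\delta_{ij}$. A concordance exterior is $n$-solvable for every $n$, with $r=0$.

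Assume $n\geq1$. Then $\varphi$ extends over $W$, and the $l_i,d_i$ have images in $H_2(W;\Lambda)$, whose intersection matrix is invertible over $\Lambda$.

\begin{lemma}\label{lem:Basis}
The $l_i,d_i$ map to bases of $H_2(W,X;K)$ and $H_2(W,X';K)$. The remaining $K$-homology of these pairs vanishes.
\end{lemma}
\begin{proof}
The vanishing is~\cite[Lemma 5.2]{CNT}. The Euler characteristic then shows that both spaces have dimension $2r$. A combination of the $l_i,d_i$ which dies in one of them comes from $\partial W$. It thus pairs trivially with all the $l_i,d_i$, so its coefficients vanish.
\end{proof}

\begin{proposition}\label{prop:Lagrangian}
If $W$ is an $n$-solvable cobordism with $n\geq1$, then the images $\cL_P$ of $H^1(W;E_P)\to\cH_P(L)\oplus\cH_P(L')$ form a Lagrangian correspondence.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Basis}, the map $H_1(X;K)\to H_1(W;K)$ is injective. So every class in $H^1(X;K)$ extends over $W$. The same holds for $X'$, which proves condition (2).

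Since the tori are acyclic, we have $\cH_P(L)\oplus\cH_P(L')=H^1(\partial W;E_P)$. By~\eqref{eq:Duality}, this module is dual to $C=H^2(\partial W;\Lambda_{\overline P})$. Let $R\subset C$ be the image of $H^2(W;\Lambda_{\overline P})$, let $R_0\subset R$ be the image of its torsion submodule, and let $TC$ be the torsion submodule of $C$. Duality for $W$ and the sequence of the pair show that $\cL_P$ is the annihilator of $R$. By Lemma~\ref{lem:Perfect}, $D_P$ is the annihilator of $TC$. As $E_P$ is injective, $\cL_P+D_P$ is the annihilator of $R\cap TC$. On the other hand, $\cL_{\overline P}^\perp$ is the annihilator of $\beta\cL_{\overline P}=R_0$. It remains to prove that $R\cap TC\subset R_0$.

Suppose that $y\in H^2(W;\Lambda_{\overline P})$ restricts to an element of $TC$. The Poincar\'e duals of the $l_i,d_i$ restrict to zero on $\partial W$. After subtracting a $\Lambda_{\overline P}$-linear combination of them, we may assume that $y$ vanishes on the $l_i,d_i$. It also vanishes on the image of $H_2(X;\Lambda)$, because its restriction is torsion. These classes span $H_2(W;K)$ by Lemma~\ref{lem:Basis}, so $y$ is torsion.
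\end{proof}

\section{Higher Blanchfield forms}\label{sec:Higher}

Section~\ref{sub:Coefficients} introduces the modules in which the forms take their values. Section~\ref{sub:Definition} defines the forms, and Section~\ref{sub:ProofMain} proves Theorem~\ref{thm:Main} and Corollary~\ref{cor:Anisotropic}.

\subsection{Coefficients}\label{sub:Coefficients}
Each entry of a Massey product receives its own set of $\mu$ variables, and we invert all nonzero polynomials in the intermediate products of these variables.
\medbreak
Fix $k\geq3$ and primes $P_1,\dots,P_k$. View $\Lambda$ as the coordinate ring of $T=(\C^*)^\mu$, and set
\[ T_k=\{(\omega_1,\dots,\omega_k)\in T^k\mid\omega_1\cdots\omega_k=1\}. \]
An \emph{interval} is a nonempty set $I$ of consecutive elements of $\{1,\dots,k\}$. It determines a ring homomorphism
\[ \iota_I\colon\Lambda\to\C[T_k],\qquad(\iota_I\lambda)(\omega_1,\dots,\omega_k)=\lambda\Big(\prod_{i\in I}\omega_i\Big). \]
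Let $\cO$ be obtained from $\C[T_k]$ by inverting $\iota_I(\lambda)$ for all $\lambda\neq0$ and all intervals with $2\leq|I|\leq k-2$. Define
\[ M_i=\cO\otimes_{\iota_{\{i\}}}E_{P_i},\qquad M_I=\bigotimes_{i\in I}M_i, \]
where the last tensor product is over $\cO$. We regard $M_I$ as a $\Lambda$-module through $\iota_I$, so that $H$ acts diagonally on the factors. Two properties matter. First, \emph{if $2\leq|I|\leq k-2$, then $M_I$ is a $K$-vector space}. Second, $H$ acts trivially on
\[ \cE=\cE(P_1,\dots,P_k):=M_{[1,k]}. \]

Let $\cN$ be the direct sum of the $M_I$ over all intervals $I\subset[1,k-1]$. It is a nilpotent associative algebra: the product of $M_I$ and $M_{I'}$ is the tensor product if $I'$ starts immediately after $I$ ends, and is zero otherwise. The group $H$ acts by automorphisms. Set
\[ \cN_j=\bigoplus_{|I|\geq j}M_I,\qquad G_j=(1+\cN/\cN_{j+1})\rtimes H\qquad(1\leq j\leq k-1). \]
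The kernel of $G_j\to H$ is nilpotent of class at most $j$. For $j\geq2$, the kernel of $G_j\to G_{j-1}$ is $\cN_j/\cN_{j+1}$, on which $G_{j-1}$ acts through $H$. We denote the class of this extension by
\[ e_j\in H^2(G_{j-1};\cN_j/\cN_{j+1}). \]
Note that $e_{k-1}$ has coefficients in $M_{[1,k-1]}$.

\subsection{Definition of the forms}\label{sub:Definition}
We define the forms in general, and show that they are single-valued if the Alexander polynomial is nonzero.
\medbreak
A lift of $\varphi\colon\pi_1(X)\to H$ to $G_1$ is the same as a tuple of crossed homomorphisms $\pi_1(X)\to M_i$, for $1\leq i\leq k-1$.

\begin{definition}\label{def:Higher}
Let $\alpha_i\in\cH_{P_i}(L)$ for $1\leq i\leq k$. A \emph{defining system} is a homomorphism $\rho\colon\pi_1(X)\to G_{k-2}$ lifting $\varphi$, whose crossed homomorphisms represent the images of $\alpha_1,\dots,\alpha_{k-1}$ in the groups $H^1(X;M_i)$. Viewing $\alpha_k$ as a class in $H^1(X,\partial X;E_{P_k})$, its \emph{value} is
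\[ v(\rho)=\langle\rho^*e_{k-1}\cup\alpha_k,[X]\rangle\in\cE. \]
The \emph{$k$-th Blanchfield form} $\langle\alpha_1,\dots,\alpha_k\rangle_L$ is the possibly empty set of the values of all defining systems.
\end{definition}

For $k=3$, this is the triple cup product.

\begin{lemma}\label{lem:Multilinear}
If $\Delta_L\neq0$, then $\langle\alpha_1,\dots,\alpha_k\rangle_L$ consists of one element. This element is $\Lambda_{P_i}$-linear in $\alpha_i$, where $\Lambda_{P_i}$ acts on $\cE$ through the factor $E_{P_i}$.
\end{lemma}
\begin{proof}
Since $\chi(X)=0$, the hypothesis implies that $H_*(X;K)=0$. Write $\pi=\pi_1(X)$. By~\eqref{eq:UCT}, both $H^1(\pi;M_I)$ and $H^2(\pi;M_I)\subset H^2(X;M_I)$ vanish for $2\leq|I|\leq k-2$.

A map $\rho(g)=(1+\sum_Ia_I(g))\varphi(g)$ is a homomorphism exactly if
\begin{equation}\label{eq:MC}
a_I(gh)-a_I(g)-g\,a_I(h)=\sum a_{I'}(g)\otimes g\,a_{I''}(h)
\end{equation}
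for all $I$, where the sum runs over the splittings of $I$ into an initial interval $I'$ and a final interval $I''$. If~\eqref{eq:MC} holds for all proper subintervals of $I$, then its right-hand side is a $2$-cocycle. For $I=[1,k-1]$, this cocycle represents $\rho^*e_{k-1}$. Since $H^2$ vanishes for the intermediate intervals, we can solve~\eqref{eq:MC} one interval at a time. So a defining system exists.

Any two defining systems are conjugate by an element of $1+\cN$. Indeed, this holds in $G_1$ because their crossed homomorphisms are cohomologous. If they agree in $G_{j-1}$, with $2\leq j\leq k-2$, then they differ in $G_j$ by a crossed homomorphism to $\cN_j/\cN_{j+1}$, and this is principal. Conjugation by $1+\cN$ lifts to $G_{k-1}$ and fixes $\cN_{k-1}$ pointwise. Thus $\rho^*e_{k-1}$ is independent of $\rho$.

Linearity in $\alpha_k$ is clear. For $i<k$, first fix solutions $a_I$ for the intervals with $i\notin I$. The remaining equations and the cocycle representing $\rho^*e_{k-1}$ are then $\Lambda_{P_i}$-linear in the family $(a_I)_{I\ni i}$.
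\end{proof}

\subsection{Proof of the main theorem}\label{sub:ProofMain}
The point of the proof is that the obstructions to extending a defining system have coefficients in $K$-vector spaces, for which solvable cobordisms are under control.

\begin{definition}
Two links are \emph{Witt equivalent to order $k$} if there is a Lagrangian correspondence between them such that $\langle\alpha_1,\dots,\alpha_j\rangle_L=\langle\alpha'_1,\dots,\alpha'_j\rangle_{L'}$ whenever $3\leq j\leq k$ and $(\alpha_i,\alpha'_i)\in\cL_{P_i}$.
\end{definition}

By Lemma~\ref{lem:Composition}, this is an equivalence relation.

\begin{proposition}\label{prop:Extend}
Let $W$ be an $n$-solvable cobordism between $L$ and $L'$, let $3\leq k\leq2^n+1$, and let $\alpha_i\in H^1(W;E_{P_i})$. Every defining system for the classes $\alpha_i|_X$ extends to a lift $\pi_1(W)\to G_{k-2}$ of $\varphi$ whose crossed homomorphisms represent the images of $\alpha_1,\dots,\alpha_{k-1}$.
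\end{proposition}
\begin{proof}
Write $\pi=\pi_1(W)$, with base point in $\partial X$. Choose crossed homomorphisms $\pi\to M_i$ representing the $\alpha_i$. After adding principal ones, they restrict to the given ones on $\pi_1(X)$. This gives the extension to $G_1$.

Suppose that we have an extension $\rho\colon\pi\to G_{j-1}$, where $2\leq j\leq k-2$. The obstruction to lifting $W\to BG_{j-1}$ to $BG_j$, extending the given lift on $X$, is a class
\[ o\in H^2(W,X;\cN_j/\cN_{j+1}) \]
whose image in the cohomology of $W$ is $\rho^*e_j$. The coefficients form a $K$-vector space. By~\eqref{eq:UCT} and Lemma~\ref{lem:Basis}, $o$ vanishes as soon as $\rho^*e_j$ vanishes on the $l_i,d_i$. These classes come from the cover with fundamental group $\pi^{(n)}$. It therefore suffices to lift the restriction of $\rho$ to $\pi^{(n)}$.

Since $H$ is abelian, $\rho(\pi^{(1)})$ lies in the image of $1+\cN$. Hence $\rho(\pi^{(n)})$ lies in the image of $1+\cN_m$, where $m=2^{n-1}$. We have $j+1\leq k-1\leq2m$, so $\cN_m\cN_m\subset\cN_{j+1}$. The image of $1+\cN_m$ in $G_j$ is thus the additive group $\bigoplus_{m\leq|I|\leq j}M_I$. Its projection to $\bigoplus_{m\leq|I|<j}M_I$ splits, and this provides the lift.
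\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $W$ be an $n$-solvable cobordism, and let $\cL$ be given by Proposition~\ref{prop:Lagrangian}. Take classes $\alpha_i\in H^1(W;E_{P_i})$, where $1\leq i\leq k\leq2^n+1$, and a defining system for their restrictions to $X$. Extend it to $\rho\colon\pi_1(W)\to G_{k-2}$ by Proposition~\ref{prop:Extend}. The restriction of $\rho$ to $X'$ is a defining system for the $\alpha_i|_{X'}$. Since $H^1(W;E_{P_k})=H^1(W,\partial X;E_{P_k})$, we can form
\[ \rho^*e_{k-1}\cup\alpha_k\in H^3(W,\partial X;\cE). \]
The coefficients are untwisted, and $[X]=[X']$ in $H_3(W,\partial X;\Z)$. So the two defining systems have the same value. This proves one inclusion between the forms, and the other follows by symmetry. A concordance exterior is $n$-solvable for all $n$, and $\cL$ depends only on $W$. The first assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Anisotropic}]
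Only symmetric primes $P$ contribute, and $\cH_P(L)$ and $\cH_P(L')$ have length at most one. By Lemma~\ref{lem:Perfect}, a nonzero element of either module pairs nontrivially with itself. Hence $\cL_P=\cL_P^\perp$ meets both summands trivially. Its length is half of the total length, so it is the graph of an isometry. Theorem~\ref{thm:Main} says that these isometries preserve the higher forms.
\end{proof}

\section{Residues and rational functions}\label{sec:Functions}

In Section~\ref{sub:Transverse}, we find subvarieties of $T_k$ along which $\cE$ is nonzero. In Section~\ref{sub:Functions}, we take residues along them to define the functions $I_k^f$.

\subsection{Transverse points}\label{sub:Transverse}
This is the only part of the construction which requires $\mu\geq2$.
\medbreak
Let $P=(f)$ be a prime and let $Z\subset T$ be the zero set of $f$. We translate the tangent space of $Z$ at a smooth point $\omega$ to a hyperplane $\mathfrak z(\omega)$ in the Lie algebra $\C^\mu$ of $T$.

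\begin{definition}
Let $V_k(f)\subset T_k$ be the set of tuples of smooth points of $Z$ such that $\mathfrak z(\omega_i)\neq\mathfrak z(\omega_{i+1})$ for all $i\in\Z/k$.
\end{definition}

\begin{lemma}\label{lem:Transverse}
Let $V$ be a component of $V_k(f)$, and let $\cO_V$ be the local ring of $T_k$ at the generic point of $V$.
\begin{enumerate}
\item The functions $f_i=f(\omega_i)$ form a regular system of parameters of $\cO_V$.
\item The ring $\cO_V$ contains $\cO$, and each $\iota_{\{i\}}$ extends to a map $\Lambda_P\to\cO_V$.
\item At a general point of $V$, the $\omega_i$ are pairwise distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Two distinct hyperplanes span $\C^\mu$, so the product map $Z^k\to T$ is a submersion along $V$. Hence the subscheme of $T_k$ defined by the $f_i$ is smooth along $V$, of dimension $k(\mu-1)-\mu=\dim T_k-k$. This proves (1).

The tangent space of $V$ consists of the tuples $v_i\in\mathfrak z(\omega_i)$ with $\sum v_i=0$. If $I$ is an interval with $|I|\leq k-2$, then its complement contains two cyclically consecutive indices. So the $v_i$ with $i\in I$ can be prescribed freely. It follows that $\omega_i\colon V\to Z$ is dominant, and that $\prod_{i\in I}\omega_i\colon V\to T$ is dominant if $|I|\geq2$. This proves (2). If $\omega_i=\omega_j$ on all of $V$, with $i\neq j$, then $v_i=v_j$ on the tangent space. But this space would also contain a vector with $v_i=-v_j\neq0$ and all other entries zero. This contradiction proves~(3).
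\end{proof}

\begin{lemma}\label{lem:Nonempty}
If $f$ is not a binomial and $k\geq4$, then $V_k(f)$ is nonempty.
\end{lemma}
\begin{proof}
If $\mathfrak z$ were constant, then $Z$ would be invariant under $\exp(\mathfrak z)$. Its stabilizer would then be an algebraic subgroup of dimension $\mu-1$, so $Z$ would be a translate of a subtorus and $f$ a binomial. Thus the set $U_j\subset Z^j$ of tuples of smooth points with pairwise distinct hyperplanes is nonempty and Zariski open. For $j\geq2$, the product map $U_j\to T$ is a submersion, so it has Zariski open image. Pick $(\omega_1,\omega_2)\in U_2$ and $(\omega_3,\dots,\omega_k)\in U_{k-2}$ with mutually inverse products. The resulting tuple lies in $V_k(f)$ unless $\mathfrak z(\omega_2)=\mathfrak z(\omega_3)$ or $\mathfrak z(\omega_1)=\mathfrak z(\omega_k)$. In either case, exchanging $\omega_1$ and $\omega_2$ gives a point of $V_k(f)$.
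\end{proof}

The following family also covers $k=3$.

\begin{example}\label{ex:Line}
Let $q\geq1$ be an integer, and consider the irreducible polynomial
\[ f=1-qt_2+qt_1t_2. \]
We claim that $V_k(f)\neq\emptyset$ for all $k\geq3$. The points $((u-1)/u,u/q,1,\dots,1)$ with $u\neq0,1$ are smooth points of $Z$. Their hyperplanes are given by $d\log t_2=(u-1)\,d\log t_1$, so they are pairwise distinct. The roots $u_1,\dots,u_k$ of $u^k-u+(-q)^k$ satisfy $\prod u_i=\prod(u_i-1)=q^k$, so the corresponding points have product~$1$. The roots are distinct: a double root would satisfy both $ku^{k-1}=1$ and $|u|=q^kk/(k-1)>1$.
\end{example}

\subsection{The functions $I_k^f$}\label{sub:Functions}
At a simple factor of the Alexander polynomial, the Blanchfield pairing lets us normalize the higher forms.
\medbreak
Take $P_1=\dots=P_k=P$, and let $V$ be a component of $V_k(f)$. By Lemma~\ref{lem:Transverse},
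\[ \cO_V\otimes_{\cO}\cE=\bigotimes_{i=1}^k\cO_V[f_i^{-1}]/\cO_V=\varinjlim_m\,\cO_V/(f_1^m,\dots,f_k^m). \]
This is the top local cohomology of the regular local ring $\cO_V$. The elements killed by all the $f_i$ are exactly the fractions $c/(f_1\cdots f_k)$, with a unique $c$ in the residue field $\C(V)$. If $x\in\cE$ is killed by all the $f_i$, then we write $\Res_Vx$ for the corresponding $c$. Inversion maps $V$ to a component $V^{-1}$ of $V_k(\overline f)$, and we use it to identify $\C(V^{-1})$ with $\C(V)$. For $g\in\C(Z)=\Lambda_P/f\Lambda_P$, set
\[ N(g)=g(\omega_1)\cdots g(\omega_k)\in\C(V). \]
The map $N$ is multiplicative, and $N(g)\neq0$ if $g\neq0$.

\begin{definition}\label{def:I}
Suppose that $f$ divides $\Delta_L$ exactly once. Then $\cH_P(L)$ and $\cH_{\overline P}(L)$ have length one. Choose generators $\alpha$ and $\gamma$, write $\Bl_L(\alpha,\gamma)=g/f$ with $g\in\C(Z)^*$, and set
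\[ c_L=\Res_V\langle\alpha,\dots,\alpha\rangle_L,\qquad c^*_L=\Res_{V^{-1}}\langle\gamma,\dots,\gamma\rangle_L. \]
The function $I_k^f(L)$ is defined on each component $V$ by
\[ I_k^f(L)=\frac{c_L\,c^*_L}{N(g)}. \]
If $f\nmid\Delta_L$, then we set $I_k^f(L)=0$.
\end{definition}

The residues are defined by Lemma~\ref{lem:Multilinear}, since $f\alpha=0$ and $\overline f\gamma=0$. Replacing $(\alpha,\gamma)$ by $(a\alpha,\overline b\gamma)$ multiplies $c_L$, $c^*_L$ and $N(g)$ by $N(a)$, $N(b)$ and $N(ab)$ respectively. So $I_k^f(L)$ is independent of the generators.

\begin{proposition}\label{prop:Invariant}
Suppose that $f^2$ divides neither $\Delta_L$ nor $\Delta_{L'}$. If $L$ and $L'$ are Witt equivalent to order $k$, then $I_k^f(L)=I_k^f(L')$.
\end{proposition}
\begin{proof}
Suppose first that $f$ divides $\Delta_L$ but not $\Delta_{L'}$. Since $\cL_P=\cL_{\overline P}^\perp$, either $(\alpha,0)\in\cL_P$ or $(\gamma,0)\in\cL_{\overline P}$. So $c_L$ or $c_L^*$ vanishes, as required.

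By symmetry, it remains to treat the case where $f$ divides both polynomials. Choose generators $\alpha,\gamma$ for $L$ and $\alpha',\gamma'$ for $L'$, with $g=1$ in both cases. If $\cL_P$ has length two, then $c_L=c_{L'}=0$. If it has length zero, then $\cL_{\overline P}$ has length two and $c^*_L=c^*_{L'}=0$. Otherwise $\cL_P$ is spanned by some $(a\alpha,b\alpha')$, and then $\cL_{\overline P}$ is spanned by $(\overline b\gamma,\overline a\gamma')$. We obtain
\[ N(a)c_L=N(b)c_{L'},\qquad N(b)c_L^*=N(a)c^*_{L'}. \]
If $ab\neq0$, then multiplying these equations gives $c_Lc_L^*=c_{L'}c_{L'}^*$. If exactly one of $a,b$ is zero, then both products vanish.
\end{proof}

\section{Null moves and concordance}\label{sec:Null}

Section~\ref{sub:NullInvariance} shows that a null move of degree $n$ preserves the forms up to order $n+1$. Section~\ref{sub:Infection} computes how certain moves change the next form. Section~\ref{sub:Examples} combines this with a ribbon concordance to prove Theorem~\ref{thm:Filtration}.

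\subsection{Invariance under null moves}\label{sub:NullInvariance}
We use a notion of null move which is somewhat more general than clasper surgery. The lower central series of a group $G$ is denoted $G=\Gamma_1G\supset\Gamma_2G\supset\cdots$.

\begin{definition}\label{def:Null}
Let $B$ be a handlebody in the interior of $X$ on which $\varphi$ is trivial, and set $\Sigma=\partial B$. A \emph{null move of degree $n\geq1$} replaces $B$ by a handlebody $B'$ with boundary $\Sigma$, such that the surjections from $\pi_1(\Sigma)$ to $\pi_1(B)/\Gamma_{n+1}$ and to $\pi_1(B')/\Gamma_{n+1}$ have the same kernel.
\end{definition}

The result is the exterior $X'$ of a colored link $L'$ in a homology sphere. Surgery along a tree clasper with $n$ nodes reglues a neighborhood of the clasper by an element of $\Gamma_n$ of the Torelli group, and such an element acts trivially on the surface group modulo $\Gamma_{n+1}$~\cite{Habiro,Massuyeau}. If $\varphi$ kills the leaves, then this is a null move of degree $n$. The moves in our examples will be sequences of such surgeries. Theorem~\ref{thm:Filtration} therefore holds with either notion.

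Let $Y$ be the union of $X$ and $X'$ along their common part $X\setminus\operatorname{int}B$. It contains the closed $3$-manifold $Q=B'\cup_\Sigma-B$, and
\begin{equation}\label{eq:Classes}
[X']-[X]=[Q]\in H_3(Y,\partial X;\Z).
\end{equation}

\begin{proposition}\label{prop:Null}
A null move of degree $n$ induces isomorphisms $\cH_P(L)\cong\cH_P(L')$ which preserve the submodules $D_P$ and the Blanchfield pairing. For $k\leq n+2$, the defining systems $\rho$ on $X$ and $\rho'$ on $X'$ of corresponding classes are in bijection, and
\begin{equation}\label{eq:Difference}
v(\rho')-v(\rho)=\langle\rho^*e_{k-1}\cup\alpha_k,[Q]\rangle.
\end{equation}
This difference is zero if $k\leq n+1$. In particular, $L$ and $L'$ are Witt equivalent to order $n+1$.
\end{proposition}
\begin{proof}
Take the base point on $\Sigma$. The group $\pi_1(Y)$ is the quotient of $\pi_1(X)$ by the normal closure of certain elements of $\Gamma_{n+1}\pi_1(B)$. So every homomorphism on $\pi_1(X)$ that maps $\pi_1(B)$ to a nilpotent group of class at most $n$ factors uniquely through $\pi_1(Y)$. The same holds for $X'$. Apply this to lifts of $\varphi$ to $M\rtimes H$. We find that restriction gives isomorphisms $H^1(X;M)\cong H^1(Y;M)\cong H^1(X';M)$ for all $\Lambda$-modules $M$, in particular for $E_P$ and $K$.

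By~\eqref{eq:Classes}, the Blanchfield pairings differ by $\langle\beta\gamma\cup\alpha,[Q]\rangle$. On $Q$ the coefficients are untwisted complex vector spaces, so the Bockstein vanishes there.

A defining system maps $\pi_1(B)$ to a nilpotent group of class at most $k-2\leq n$, so it factors through $\pi_1(Y)$. This gives the bijection, and~\eqref{eq:Difference} follows from~\eqref{eq:Classes}. Finally, $\pi_1(Q)$ is the quotient of the free group $\pi_1(B)$ by a subgroup of $\Gamma_{n+1}\pi_1(B)$. If $k\leq n+1$, then $1+\cN$ has class at most $n$. Any lift of $\rho|_{\pi_1(B)}$ to $1+\cN$ thus descends to $\pi_1(Q)$, and $\rho^*e_{k-1}$ vanishes on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Functions}]
By Theorem~\ref{thm:Main}, Proposition~\ref{prop:Null} and transitivity, either hypothesis implies that the links are Witt equivalent to order $k$. Now apply Proposition~\ref{prop:Invariant}. No condition on the Alexander polynomials of intermediate links is needed.
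\end{proof}

\subsection{Infection by pure braids}\label{sub:Infection}
We evaluate~\eqref{eq:Difference} for the multi-infections of~\cite{CFT}. Throughout, $k=n+2$.
\medbreak
Let $J$ be an element of $\Gamma_{k-1}$ of the pure braid group on $k$ strands. Its exterior $B_J$ is a handlebody whose fundamental group $F$ is free on meridians $x_1,\dots,x_k$. The zero-framed longitudes $\lambda_i$ lie in $\Gamma_{k-1}F$. For $w\in\{1,\dots,k\}^k$, the Milnor invariant $\overline\mu_J(w)$ is the coefficient of $X_{w_1}\cdots X_{w_{k-1}}$ in the Magnus expansion of $\lambda_{w_k}$. As all shorter invariants vanish, we have $\overline\mu_{J^m}(w)=m\,\overline\mu_J(w)$. An iterated commutator of the standard generators $A_{1k},\dots,A_{k-1,k}$ has $\overline\mu_J(1,2,\dots,k)=\pm1$.

\begin{construction}\label{constr:Infection}
Let $L\subset S^3$ and let $\eta_1,\dots,\eta_k\in\ker\varphi$. Represent the $\eta_i$ by a wedge of circles embedded in $X$. After crossing changes of this graph with itself, we may assume that it is trivial in $S^3$. Identify its neighborhood $B$ with the exterior of the trivial braid, in such a way that the meridians $x_i$ represent the $\eta_i$ and bound disjoint discs in $S^3\setminus\operatorname{int}B$. Replace $B$ by $B_J$, matching meridians and longitudes, and call the resulting link $L(\eta,J)$.
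\end{construction}

Attaching $2$-handles to $B_J$ along the meridians gives a ball, so $L(\eta,J)$ lies in $S^3$. The group $\pi_1(\Sigma)$ is generated by the meridians and the longitudes, and the latter die modulo $\Gamma_{k-1}$ in both handlebodies. So this is a null move of degree $n$. Moreover, $J$ is $C_{k-1}$-equivalent to the trivial braid~\cite[Section 5]{Habiro}. Hence the move is a sequence of surgeries along tree claspers with $n$ nodes, performed inside $B$.

We also write $\eta_i$ for the class in $A(L)$ of the based lift of $\eta_i$.

\begin{proposition}\label{prop:Formula}
For the move from $L$ to $L(\eta,J)$, we have
\[ v(\rho')-v(\rho)=\pm\sum_w\overline\mu_J(w)\,\alpha_1(\eta_{w_1})\otimes\dots\otimes\alpha_k(\eta_{w_k}), \]
with a sign that depends only on conventions.
\end{proposition}
\begin{proof}
The manifold $Q$ is obtained from $B_J$ by attaching $2$-handles along the null-homologous curves $\lambda_i$, and one $3$-handle. The $2$-handles determine a basis $S_1,\dots,S_k$ of $H_2(Q;\Z)$, which is dual to the basis $x_1,\dots,x_k$ of $H_1(Q;\Z)$ under the intersection pairing. The coefficients are untwisted on $Q$. So up to sign, the right-hand side of~\eqref{eq:Difference} is $\sum_i\rho^*e_{k-1}(S_i)\otimes\alpha_k(\eta_i)$.

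Lift $\rho|_F$ to $\widetilde\rho\colon F\to1+\cN$. The class of the central extension takes the value $\widetilde\rho(\lambda_i)-1\in\cN_{k-1}$ on the $i$-th $2$-handle. Write $\widetilde\rho(x_i)=1+y_i$, so that $y_i\equiv\alpha_1(\eta_i)+\dots+\alpha_{k-1}(\eta_i)$ modulo $\cN_2$. As $\cN_k=0$, the Magnus expansion gives
\[ \widetilde\rho(\lambda_i)-1=\sum_{w\colon w_k=i}\overline\mu_J(w)\,y_{w_1}\cdots y_{w_{k-1}}. \]
By the definition of the product of $\cN$, the element $y_{w_1}\cdots y_{w_{k-1}}$ is equal to $\alpha_1(\eta_{w_1})\otimes\dots\otimes\alpha_{k-1}(\eta_{w_{k-1}})$.
\end{proof}

From now on, fix $J$ with $\overline\mu_J(1,\dots,k)=\pm1$. Let $\tau(\alpha,\eta)\in\cE$ be the right-hand side of Proposition~\ref{prop:Formula} when all the $\alpha_i$ equal $\alpha$.

\begin{lemma}\label{lem:Curves}
Let $P=(f)$ and let $V$ be a component of $V_k(f)$. Suppose that $\cH^{\red}_P(L)$ and $\cH^{\red}_{\overline P}(L)$ have length one, and are generated by the images of $\alpha$ and $\gamma$. Let $S\subset\ker\varphi$ be a subgroup whose image in $A(L)$ spans $TA(L)$ over $\C$. Then there is an $\eta\in S^k$ for which both $\Res_V\tau(\alpha,\eta)$ and $\Res_{V^{-1}}\tau(\gamma,\eta)$ are nonzero.
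\end{lemma}
\begin{proof}
For $a\in TA(L)$, write $\alpha(a)=g_a/f$ with $g_a\in\C(Z)$. The map $a\mapsto g_a$ is $\Lambda$-linear and nonzero, and
\[ \Res_V\tau(\alpha,\eta)=\pm\sum_w\overline\mu_J(w)\,g_{\eta_{w_1}}(\omega_1)\cdots g_{\eta_{w_k}}(\omega_k). \]
This formula defines a polynomial map from the complex vector space $TA(L)^k$ to $\C(V)$. We check that it is nonzero. Choose $a$ with $g_a\neq0$. By Lemma~\ref{lem:Transverse}, there is a point of $V$ whose coordinates $\omega_j$ are distinct, and at each of which $g_a$ is defined and nonzero. Choose $p_i\in\Lambda$ with $p_i(\omega_j)=\delta_{ij}$, and take $\eta_i=p_ia$. At this point, the sum equals $\pm\prod_jg_a(\omega_j)\neq0$.

The same argument applies to $\gamma$. Since $\C(V)$ is a field, the product of the two polynomial maps is nonzero. It cannot vanish on the image of $S^k$, because this image is an additive subgroup which spans $TA(L)^k$.
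\end{proof}

\subsection{The proof of Theorem~\ref{thm:Filtration}}\label{sub:Examples}
We first use a concordance to create a simple factor to which the previous results apply.

\begin{lemma}\label{lem:Fusion}
Let $L\subset S^3$ be a $\mu$-colored link with $\mu\geq2$. There are a prime $P=(f)$ as in Example~\ref{ex:Line} and a link $L_0\subset S^3$ concordant to $L$, such that $\cH_P^{\red}(L_0)$ and $\cH_{\overline P}^{\red}(L_0)$ have length one. Moreover, there is an epimorphism $\pi_1(X_0)\to\pi_1(X)$ between the link groups which sends meridians to meridians.
\end{lemma}
\begin{proof}
Choose $q$ so that $TA(L)$ has trivial localization at both $P$ and $\overline P$. Note that $P\neq\overline P$, since the Newton polygon of $f$ is a triangle. Let $m_1,m_2$ be meridians of $L$ of colors $1$ and $2$. Add a split unknot with meridian $z$, and join it to the component of $m_1$ by a band which follows the word $u=(m_2zm_1^{-1}m_2^{-1})^q$. This gives a link $L_0$ and a ribbon concordance to $L$. Its exterior $W$ is homotopy equivalent to the union of $X$, a $1$-cell $z$ and a $2$-cell attached along $um_1u^{-1}z^{-1}$. The map $\pi_1(X_0)\to\pi_1(W)$ is onto~\cite{Gordon}. Sending $z$ to $m_1$ defines a retraction $\pi_1(W)\to\pi_1(X)$, which gives the last assertion.

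The Fox derivative of the relator with respect to $z$ maps to $(1-t_1)qt_2-1=-f$. Together with the retraction, this shows that $H_1(W;\Lambda)\cong A(L)\oplus\Lambda/(f)$. The map $A(L_0)\to H_1(W;\Lambda)$ is onto, and it has torsion kernel by Lemma~\ref{lem:Basis}. It is therefore onto on torsion submodules. Consequently, in the correspondence of Proposition~\ref{prop:Lagrangian}, $\cL_P^{\red}$ has length one and $\cL_{\overline P}^{\red}=0$. Thus $\cH^{\red}_P(L_0)=(\cL_{\overline P}^{\red})^\perp=\cL_P^{\red}$ has length one. So does $\cH^{\red}_{\overline P}(L_0)$, by Lemma~\ref{lem:Perfect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Filtration}]
Set $k=n+2$, and let $L$ be the given link in the first case and the unlink in the second. Take $f$ and $L_0$ from Lemma~\ref{lem:Fusion}. By Example~\ref{ex:Line}, we can pick a component $V$ of $V_k(f)$. Let $\alpha\in\cH_P(L_0)$ and $\gamma\in\cH_{\overline P}(L_0)$ represent generators of the reduced modules. By Lemma~\ref{lem:Basis}, $A(L_0)$ and $A(L)$ have the same rank.

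(1) Here $A(L_0)$ is torsion, so Lemma~\ref{lem:Curves} applies with $S=\ker\varphi$. It provides $\eta$ such that $s=\Res_V\tau(\alpha,\eta)$ and $s^*=\Res_{V^{-1}}\tau(\gamma,\eta)$ are nonzero. The links $L_m=L_0(\eta,J^m)$, for $m\in\Z$, are null $n$-concordant to $L$. By Proposition~\ref{prop:Null}, $f$ divides each $\Delta_{L_m}$ exactly once, and the function $g$ of Definition~\ref{def:I} does not depend on $m$. Proposition~\ref{prop:Formula} shows that on $V$,
\[ I_k^f(L_m)=\frac{(c_{L_0}+ms)(c^*_{L_0}+ms^*)}{N(g)}. \]
This is a polynomial of degree two in $m$ over the field $\C(V)$, so it takes infinitely many values. Since $k-1=n+1$, Theorem~\ref{thm:Functions} shows that links with different values are not null $(n+1)$-concordant.

(2) Now $\pi_1(X)$ is free on meridians. Let $S$ be the kernel of the epimorphism $\pi_1(X_0)\to\pi_1(X)$. Its image spans the kernel of the surjection $A(L_0)\to A(L)$. This kernel is $TA(L_0)$, because $A(L)$ is torsion-free and the ranks agree. Choose $\eta\in S^k$ by Lemma~\ref{lem:Curves}, and set $L_m=L_0(\eta,J^m)$. These links are null $n$-concordant to the unlink. The epimorphism is trivial on $\pi_1(B)$, so it induces an epimorphism from the group of $L_m$ to the free group $\pi_1(X)$, which sends a suitable system of meridians to the generators. Hence $L_m$ is a boundary link~\cite{Gutierrez}.

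Suppose that $L_m$ is null $(n+1)$-concordant to $L$. Then the two links are Witt equivalent to order $k$, through a correspondence $\cL$. The reduced modules of $L$ vanish. So condition (1) of Definition~\ref{def:Lagrangian} shows that $\cL^{\red}$ contains the class of $\alpha$ or that of $\gamma$. By condition (2), the element $\alpha$ or $\gamma$ itself then corresponds to an element for $L$. All higher forms of $L$ equal $\{0\}$, because its group is free. Thus
\[ \langle\alpha,\dots,\alpha\rangle_{L_m}=\{0\}\qquad\text{or}\qquad\langle\gamma,\dots,\gamma\rangle_{L_m}=\{0\}. \]
By Propositions~\ref{prop:Null} and~\ref{prop:Formula}, these sets are the translates of the corresponding sets for $L_0$ by $m\,\tau(\alpha,\eta)$ and $m\,\tau(\gamma,\eta)$. Both $\tau(\alpha,\eta)$ and $\tau(\gamma,\eta)$ are nonzero, so each alternative holds for at most one $m$. All the other links $L_m$ have the required properties.
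\end{proof}

We end by comparing the examples with the invariants of~\cite{CNT}.

\begin{remark}\label{rem:OneSolvable}
Suppose that $L$ has $\mu$ components and that $n\geq2$. Then each $L_m$ is $1$-solvable cobordant to $L_0$. Indeed, the triple linking numbers of $J^m$ vanish, so $Q$ is null-bordant over $H_1(Q;\Z)=\Z^k$. After surgeries and blow-ups, it bounds a $4$-manifold $U$ with $H_1(Q;\Z)\cong H_1(U;\Z)$ whose intersection form is unimodular, odd and of signature zero. Glue $U$ to $X_0\times[0,1]$ along $B$ to obtain a cobordism $W$ between the link exteriors. Both inclusions are isomorphisms on first homology, and $H_2(W,X_0;\Z)\cong H_2(U;\Z)$. Since the $\eta_i$ are null-homologous, $U$ lifts to the universal abelian cover of $W$. A Lagrangian of $H_2(U;\Z)$ with its duals therefore provides the classes $l_i,d_i$. By~\cite[Theorem 1.5]{CNT}, all the $L_m$ have the same multivariable signature and nullity away from the concordance roots.
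\end{remark}

\end{document}
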